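\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hb}{\mathsf H}
\newcommand{\Rs}{\mathcal R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\un}{\mathfrak u}
\newcommand{\p}{\partial}

\begin{document}

\title[Exact inversion of non-Abelian X-ray transforms]{Exact Inversion of Non-Abelian X-Ray Transforms by Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-linear problem of reconstructing a smooth matrix field $\Phi:M\to\C^{n\times n}$ on a simple surface from its scattering data $C_\Phi$ is solved, with no restriction on the size of $\Phi$. For each $x\in M$ a system of \emph{linear} equations on the boundary, with coefficient $C_\Phi$, is introduced. It is shown that the system always has a solution $F$, and that $\Phi(x)$ is the fan-beam backprojection of $F^{-1}|D|F$, where $|D|$ is the ramp filter. Solvability of these systems is shown to characterise the range of the transform, and connections are reconstructed in the same way.

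For $\so(n)$-valued fields and $N$ noisy measurements, the formula gives a closed-form estimator with uniform error $O_P(N^{-\eta})$ for any prescribed $\eta<1/2$. It needs no initial guess, Markov chain or phase unwrapping. The case $n=3$ answers a question of Desai, Lionheart, Sales, Strobl and Schmidt on \emph{polarimetric neutron tomography}.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Non-Abelian X-ray transforms}

Throughout, $(M,g)$ is a \emph{simple} surface: it is compact and non-trapping, has strictly convex boundary, and has no conjugate points. Such a surface is a disc, and we fix an orientation. Let $X$ be the geodesic vector field on the unit tangent bundle $SM$. Let $\p_+SM$ and $\p_-SM$ be the closed sets of inward and outward pointing unit vectors over $\p M$. A smooth field $\Phi:M\to\C^{n\times n}$ defines a matrix ODE along each geodesic,
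\begin{equation}\label{eq:U}
XU_\Phi+\Phi U_\Phi=0\quad\text{on }SM,\qquad U_\Phi|_{\p_-SM}=\id .
\end{equation}
The restriction $C_\Phi=U_\Phi|_{\p_+SM}$ is the \emph{scattering data}, or \emph{non-Abelian X-ray transform}, of $\Phi$. For $n=1$ a logarithm turns $C_\Phi$ into the linear X-ray transform. For $n\ge2$ there is no such reduction, but uniqueness is known.

\begin{Theorem}[\cite{PSU12} for skew-Hermitian fields, \cite{PS} in general]\label{thm:known}
On a simple surface, $C_\Phi$ determines $\Phi$.
\end{Theorem}

The proof places the difference of two fields with equal data in the kernel of a linear transform whose weights depend on both fields. It does not say how to find $\Phi$. Monard, Nickl and Paternain \cite{MNP} pointed out that no reconstruction formula was available for $n\ge2$. They proved instead a stability estimate and the consistency of a Bayesian posterior mean, computed by MCMC from a non-concave log-likelihood. In the Euclidean plane, the Riemann--Hilbert method of Novikov \cite{No} reconstructs sufficiently small fields. For large fields we know of no earlier inversion formula, even on the flat disc.

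This article gives such a formula. Informally, the result is the following.

\begin{Theorem}\label{thm:informal}
Let $\Phi$ be any smooth matrix field on a simple surface, and let $x$ be an interior point. There is a system of linear equations on $\p SM$, built from $C_\Phi$ and the geometry alone, which has a solution. Every solution $F$ satisfies
\[
\Phi(x)=\text{backprojection at $x$ of }\,F^{-1}|D|F .
\]
A unitary-valued function on $\p_+SM$ is the scattering data of a smooth field if and only if its linear system is solvable at every point of $M$.
\end{Theorem}

The precise statements are Theorems \ref{thm:inv} and \ref{thm:range}. Theorem \ref{thm:conn} treats connections, and Theorems \ref{thm:robust} and \ref{thm:stat} show that the method tolerates errors in the data. The result stands to Theorem \ref{thm:known} much as Nachman's reconstruction \cite{Na} stands to uniqueness in the Calder\'on problem.

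\subsection{Polarimetric neutron tomography and phase wrapping}

In polarimetric neutron tomography (PNT), $M$ is a flat disc, $\Phi\in\so(3)$ represents a magnetic field, and $C_\Phi\in SO(3)$ records how the spin of a neutron turns along a ray. In a strong field the spin makes several revolutions, which a single measurement does not count. This effect is called \emph{phase wrapping}. Desai et al.\ \cite[Section 11]{DLSSS} report that their Newton-type method works when the precession angle stays below $\pi/2$. They ask for a robust algorithm for strong fields, and they pose as an open problem the search for an explicit non-linear reconstruction method. For smooth fields, Theorems \ref{thm:inv} and \ref{thm:robust} provide both.

\subsection{The observation scheme}\label{sec:obs}

For statistical questions we use the model of \cite{MNP}. Parametrise $\p SM$ by arclength on $\p M$ and the angle with the inward normal. Then $\p SM$ is a torus and $\p_+SM=\p M\times[-\pi/2,\pi/2]$. Let $\lambda$ be the uniform probability measure on $\p_+SM$, which also defines $L^2(\p_+SM)$. For $\Phi:M\to\so(n)$ one observes
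\begin{equation}\label{eq:model}
(Y_i,Z_i),\qquad Y_i=C_\Phi(Z_i)+\mathcal E_i,\qquad i=1,\dots,N .
\end{equation}
Here the $Z_i$ have law $\lambda$, the entries of the matrices $\mathcal E_i$ have law $N(0,\sigma^2)$, and all these variables are independent. The law of the sample is $P^N_\Phi$.

\subsection{Geometric background and notation}

The geodesic through $(x,v)\in SM$ enters $SM$ at a point $e_+(x,v)\in\p_+SM$ and leaves at a point $e_-(x,v)\in\p_-SM$. The \emph{scattering relation} $\alpha$ is the smooth involution of $\p SM$ that exchanges these two points. If $f=f\circ\alpha$, then $f^\sharp=f\circ e_\pm$ is the extension of $f$ to $SM$ that is constant along geodesics.

Let $V$ generate the rotation of the circles $S_x\subset T_xM$, and let $dv$ be their length element. A function on $SM$ or $\p SM$ has a Fourier expansion $u=\sum_ku_k$ with $Vu_k=iku_k$. Put
\[
\Pi_\pm u=\sum_{\pm k>0}u_k,\qquad \Hb u=-i(\Pi_+u-\Pi_-u),\qquad |D|u=V\Hb u=\sum_k|k|u_k .
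\]
Thus $\Hb$ is the fibrewise Hilbert transform and $|D|$ is the ramp filter. These operators act entrywise on matrices. We call $u$ \emph{holomorphic} if $\Pi_-u=0$ and \emph{antiholomorphic} if $\Pi_+u=0$. The symbol $\Omega_{\ge k}$ denotes the smooth scalar or matrix functions on $SM$ whose modes below $k$ vanish.

Let $\kappa$ be the Gaussian curvature. Along the geodesic through $(x,v)$, solve $\ddot b+\kappa b=0$ with $b=0$ and $\dot b=1$ at the entry point, and let $b(x,v)$ be the value at $x$. By simplicity $b(x,v)>0$ for interior $x$. Finally, $|\cdot|$ is the Frobenius norm and $*$ is the conjugate transpose.

\section{Results for the deterministic inverse problem}

For matrix functions $C$ on $\p_+SM$ and $F$ on $\p SM$ write
\[
\Rs_CF=F|_{\p_+SM}-C\,(F\circ\alpha)|_{\p_+SM}.
\]
The boundary values of solutions of $Xu+\Phi u=0$ satisfy $\Rs_{C_\Phi}F=0$.

\begin{Definition}
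For $x\in M$, the system $L(C,x)$ consists of the following linear equations for $F\in C^\infty(\p SM,\C^{n\times n})$:
\begin{align}
&\Rs_CF=0,\qquad \Rs_C\Hb F=0, \tag{L1}\\
&\Hb F(e_+(x,v))=0\quad\text{for all }v\in S_x, \tag{L2}\\
&F_0=\id\quad\text{on }\p M. \tag{L3}
\end{align}
\end{Definition}

If $C$ is real, the real part of a solution is again a solution.

\begin{Theorem}[Inversion formula]\label{thm:inv}
Let $(M,g)$ be a simple surface and $\Phi\in C^\infty(M,\C^{n\times n})$. For every $x\in M$ the system $L(C_\Phi,x)$ has a solution. Every solution $F$ is invertible at the points $e_\pm(x,v)$ and satisfies
\begin{equation}\label{eq:readU}
U_\Phi(x,v)=F(e_-(x,v))^{-1},\qquad v\in S_x .
\end{equation}
If $x$ is an interior point, then
\begin{equation}\label{eq:formula}
\boxed{\ \Phi(x)=\frac1{2\pi}\int_{S_x}\big(F^{-1}|D|F\big)(e_+(x,v))\,\frac{dv}{b(x,v)}\ }
\end{equation}
\end{Theorem}

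The solution $F$ need not be unique, and any solution can be used. The same equations also recognise scattering data.

\begin{Theorem}[Range]\label{thm:range}
Let $(M,g)$ be a simple surface and let $C:\p_+SM\to GL(n,\C)$ be any map. Then $C=C_\Phi$ for some $\Phi\in C^\infty(M,\C^{n\times n})$ if and only if $L(C,x)$ and $L((C^*)^{-1},x)$ are solvable for every $x\in M$.

If $C$ takes values in $U(n)$, respectively $SO(n)$, the two systems coincide and $\Phi$ takes values in $\un(n)$, respectively $\so(n)$.
\end{Theorem}

No regularity of $C$, or of the solutions as functions of $x$, is assumed.

A \emph{pair} is a function $\A(x,v)=A_x(v)+\Phi(x)$, where $A$ is a smooth $\C^{n\times n}$-valued $1$-form and $\Phi$ is a smooth field. We define $U_\A$ and $C_\A$ by putting $\A$ in place of $\Phi$ in \eqref{eq:U}. Pairs are determined by their data only up to gauge.

\begin{Theorem}[Connections]\label{thm:conn}
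Let $\A$ be a pair on a simple surface and let $x\in M$. Consider all $F^+,F^-\in C^\infty(\p SM,\C^n)$ such that
\begin{equation}\label{eq:hom}
\Pi_\mp F^\pm=0,\qquad \Rs_{C_\A}F^\pm=0,\qquad (F^+-F^-)(e_+(x,\cdot))=0 .
\end{equation}
The corresponding functions $F^+(e_-(x,\cdot))$ on $S_x$ form exactly the $n$-dimensional space $E_x=\{U_\A(x,\cdot)^{-1}\xi:\xi\in\C^n\}$.

Let the columns of $B_x$ be any basis of $E_x$, let $v_0$ be a smooth unit vector field on $M$, and put $K(x,v)=B_x(v_0(x))B_x(v)^{-1}$. Then, over the interior of $M$,
\[
-(XK)K^{-1}=\Gamma^{-1}X\Gamma+\Gamma^{-1}\A\Gamma,\qquad\text{where }\Gamma(x)=U_\A(x,v_0(x)).
\]
\end{Theorem}

The gauge $\Gamma$ is continuous on $M$ and smooth in the interior, and its boundary values are known from the data.

The proofs rest on the following observation. Condition (L1) says that $F\pm i\Hb F$ are boundary values of solutions $u^\pm$ of the unknown transport equation. They are holomorphic and antiholomorphic on the boundary, and by the Pestov identity they remain so inside. Condition (L2) makes them agree on the circle $S_x$, so they are constant there. We then know a solution both at $x$ and at the boundary, and this reveals the propagator between the two. The main task is to show that solutions which are constant on a prescribed circle exist for every $\Phi$. We construct a first approximation by making the length parameter complex in the ODE along geodesics from $x$. We divide its error by a defining function of that family of geodesics, and remove the quotient with the integrating factors of Bohr and Paternain \cite{BP}.

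\smallskip

For inexact data we solve $L(C,x)$ by least squares. Let $\mathcal T_m$ be the affine space of matrix trigonometric polynomials $F$ on the torus $\p SM$, of degree at most $m$ in each variable, with $F_0=\id$. Given $\hat C\in L^2(\p_+SM,\C^{n\times n})$, $\delta>0$ and an integer $s\ge2$, let $\hat F_x$ be the minimiser over $\mathcal T_m$ of the strictly convex quadratic function
\begin{equation}\label{eq:Q}
Q_x(F)=\|\Rs_{\hat C}F\|_{L^2}^2+\|\Rs_{\hat C}\Hb F\|_{L^2}^2+\int_{S_x}|\Hb F\circ e_+|^2\,dv+\delta^2\|F\|_{H^s}^2 .
\end{equation}
Then put
\begin{equation}\label{eq:est}
J_x=\tfrac12\big(\hat F_x^*\Hb\hat F_x+(\hat F_x^*\Hb\hat F_x)\circ\alpha\big),\qquad
\hat\Phi(x)=-\frac1{2\pi}\int_{S_x}X_\perp J_x^\sharp\,dv,
\end{equation}
where $X_\perp=[X,V]$. This is a version of \eqref{eq:formula} for unitary data. It involves no matrix inverse and remains valid at $\p M$.

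\begin{Theorem}[Inexact data]\label{thm:robust}
Let $(M,g)$ be a simple surface and $0<\theta<1$. There is an integer $s=s(M,g,\theta)$ with the following property. For every $\Phi\in C^\infty(M,\un(n))$ and $\varepsilon>0$ there is a constant $c$ such that
\[
\sup_{x\in M}|\hat\Phi(x)-\Phi(x)|\le c\,\delta^\theta
\]
whenever $0<\delta\le1$, $m\ge\delta^{-\varepsilon}$ and $\|\hat C-C_\Phi\|_{L^2}\le\delta$.
\end{Theorem}

The function $\hat C$ need not be continuous, invertible, or in the range of the transform. With $\hat C=C_\Phi$ and $\delta\to0$, the theorem expresses $\Phi$ as a uniform limit of quantities obtained from finite linear systems.

\section{Statistical inversion of non-Abelian X-ray transforms}

\subsection{Main result}

Let $\psi_j$ run through the products of a real trigonometric function on $\p M$ and a Legendre polynomial on $[-\pi/2,\pi/2]$, both of degree at most $m$, chosen to be orthonormal in $L^2(\lambda)$. From the observations \eqref{eq:model} form
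\begin{equation}\label{eq:Chat}
\hat C=\sum_j\hat c_j\psi_j,\qquad \hat c_j=\frac1N\sum_{i=1}^NY_i\,\psi_j(Z_i).
\end{equation}

\begin{Theorem}\label{thm:stat}
Let $0<\eta<1/2$. Choose $\theta<1$ and $0<\varepsilon\le1/8$ with $\theta(1/2-2\varepsilon)>\eta$, and let $s$ be as in Theorem \ref{thm:robust}. Define $\hat\Phi_N$ by \eqref{eq:Chat}, \eqref{eq:Q} and \eqref{eq:est}, with $m=\lceil N^\varepsilon\rceil$ and $\delta=N^{-1/2+2\varepsilon}$. Then for every $\Phi\in C^\infty(M,\so(n))$,
\[
P_\Phi^N\Big(\sup_{x\in M}|\hat\Phi_N(x)-\Phi(x)|>N^{-\eta}\Big)\to0\qquad\text{as }N\to\infty .
\]
\end{Theorem}

\subsection{Remarks and discussion}

\begin{Remark}[Comparison with the posterior mean]
For smooth fields, the posterior mean of \cite{MNP} attains the same exponents in $L^2(M)$, and no estimator can exceed the exponent $1/2$. Bohr and Nickl \cite{BN} showed, on the flat disc, that posterior computation takes polynomial time once a good initialiser is given. Bohr and Paternain \cite[Section 1.3]{BP} suggested that knowledge of the range might lead to such an initialiser. For smooth fields, $\hat\Phi_N$ is a computable point within $N^{-\eta}$ of the truth, and it does come from the equations of the range. For elliptic problems with interior data, estimators that avoid non-convex optimisation were constructed by Wang \cite{Wang}.
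\end{Remark}

\begin{Remark}[Related literature]
The operator $F\mapsto\Rs_C\Hb F$ on the kernel of $\Rs_C$ was introduced for $C=\id$ by Pestov and Uhlmann \cite{PU04,PU05}, and for connections in \cite{PSU15}. It describes the range of \emph{linear} ray transforms. Inversion procedures for linear transforms with known attenuation are given in \cite{SU,MP}. Holomorphic integrating factors, and the passage of holomorphicity from the boundary to the interior, go back on surfaces to Salo and Uhlmann \cite{SU}. In the plane, matrix integrating factors were used by Novikov \cite{No} for small fields and by Eskin \cite{E} to prove uniqueness for large ones. Gupta and Novikov \cite{GN} reconstruct discretised fields by layer stripping.

The closest earlier work is \cite{BP}, whose main theorem we use. It also parametrises the range by a non-linear operator built from Birkhoff factorisations, and we borrow the idea of factorising first integrals in Section \ref{sec:range}. Finding the parameter that belongs to given data is a non-linear problem there. The new ingredient here is condition (L2), which makes both reconstruction and the description of the range linear. Recovering the fibre of a bundle as a space of sections over a sphere, as $E_x$ does, is the idea of Ward's correspondence \cite{Ward}.
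\end{Remark}

\begin{Remark}[Limitations]
We assume that $\Phi$ is $C^\infty$, whereas the statistical theorem of \cite{MNP} allows finite smoothness. The constant in Theorem \ref{thm:robust} depends on $\Phi$, and we do not estimate its growth. Since \cite{BP} relies on \cite{PSU12,PS}, we do not obtain an independent proof of Theorem \ref{thm:known}.
\end{Remark}

\section{Implementation of the algorithm}

\subsection{The flat disc}

In the geometry of PNT, let $(\beta,\varphi)$ denote the vector at $e^{i\beta}$ with direction $e^{i(\beta+\pi+\varphi)}$. Then $\alpha(\beta,\varphi)=(\beta+\pi+2\varphi,\pi-\varphi)$, the operator $\Hb$ is the periodic Hilbert transform in $\varphi$, and $b=|x-e^{i\beta}|$. Let $\varphi_x(\beta)$ be the angle of the ray from $e^{i\beta}$ to $x$. Formula \eqref{eq:formula} becomes
\[
\Phi(x)=\frac1{2\pi}\int_0^{2\pi}\big(F^{-1}|D|F\big)(\beta,\varphi_x(\beta))\,\frac{\cos\varphi_x(\beta)}{|x-e^{i\beta}|^2}\,d\beta .
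\]

As an example, take $x=0$ and a constant matrix $\Phi$ of any size, so that $C_\Phi=\exp(2\cos\varphi\,\Phi)$. Then
\[
F=\tfrac12\big(\exp(e^{i\varphi}\Phi)+\exp(e^{-i\varphi}\Phi)\big)
\]
solves $L(C_\Phi,0)$. At $\varphi=0$ we have $F=e^\Phi$ and $|D|F=\Phi e^\Phi$. The formula returns $\Phi$, however many revolutions the spin makes.

\subsection{The linear systems and their cost}

The function $Q_x$ splits over the columns of $F$. Each column solves a positive definite linear system with $2m(2m+1)n$ unknowns, and all columns share the same matrix. The entries of the system are polynomials of degree at most two in the $\hat c_j$. Their coefficients, and those of the quadratic expression \eqref{eq:est}, are integrals that depend only on the geometry and can be tabulated in advance. Only the third term of $Q_x$ depends on $x$, and it does not involve the data.

Given these tables and with $n$ fixed, computing the $\hat c_j$ takes $O(Nm^2)$ arithmetic operations and assembling the system takes $O(m^8)$. Each point $x$ then takes $O(m^6)$. In Theorem \ref{thm:stat} this amounts to $O(N^{1+2\varepsilon})$ operations once, plus $O(N^{6\varepsilon})$ per point, where $\varepsilon$ may be as small as we wish. These counts are asymptotic, and we report no numerical experiments.

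\section{Proofs}

\subsection{Geometric preliminaries}

The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ send the mode $k$ to the mode $k\pm1$, and $X=\eta_++\eta_-$. If $\phi_t$ is the geodesic flow and $(x,v)=\phi_t(e_+(x,v))$, then the Jacobi equation gives
\begin{equation}\label{eq:jacobi}
d\phi_t\big(V|_{e_+(x,v)}\big)=-b\,X_\perp+(Xb)\,V\qquad\text{at }(x,v).
\end{equation}
See \cite{PSUbook} and \cite[Lemma 5.1]{MNP}. We use three published results about simple surfaces.

\smallskip\noindent
\textbf{(A) Smooth first integrals} (\cite{PU05}; \cite[Theorem 5.1.1]{PSUbook}). If $f\in C^\infty(\p SM)$ and $f=f\circ\alpha$, then $f^\sharp\in C^\infty(SM)$.

\smallskip\noindent
\textbf{(B) Pestov inequality} (\cite[Theorem 5.7]{MNP} with zero connection and field). There are $c_1,c_2>0$ such that every $f\in C^\infty(SM)$ satisfies, in $L^2(SM)$-norms,
\[
c_1\|XVf\|^2+\|Xf\|^2-\|VXf\|^2\le c_2\|f\|^2_{H^1(\p SM)} .
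\]

\noindent
\textbf{(C) Holomorphic integrating factors} (\cite[Theorem 1.3]{BP}). For every $\C^{n\times n}$-valued $\A\in\Omega_{\ge-1}$ there is a smooth $R:SM\to GL(n,\C)$ with $(X+\A)R=0$ such that $R$ and $R^{-1}$ are holomorphic.

\smallskip
We note two consequences. By (A) and the closed graph theorem, for each $\ell$ there is $\ell'\ge\ell$ such that
\begin{equation}\label{eq:sharp}
\|f^\sharp\|_{C^\ell(SM)}\lesssim\|f\|_{C^{\ell'}(\p SM)}
\end{equation}
for smooth $\alpha$-invariant $f$. Next, for $n=1$ the function $R$ in (C) extends without zeros to the unit disc bundle, which is simply connected. It therefore has a holomorphic logarithm, and so (compare \cite{SU})
\begin{equation}\label{eq:onto}
X:\Omega_{\ge0}\to\Omega_{\ge-1}\quad\text{is onto.}
\end{equation}

Implicit constants below may depend on $(M,g)$ and on the field or pair.

\begin{Lemma}\label{lem:prop}
Let $\A=A+\Phi$ be a pair.
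\begin{enumerate}
\item[(a)] If $F$ is smooth on $\p SM$ and $\Rs_{C_\A}F=0$, then $u=U_\A\,(F\circ e_-)$ is a smooth solution of $(X+\A)u=0$ with boundary value $F$.
\item[(b)] Every smooth solution of $(X+\A)u=0$ satisfies
\[
\|\Pi_\pm u\|_{L^2(SM)}\lesssim\|\Pi_\pm u\|_{H^1(\p SM)} .
\]
\item[(c)] If $A=0$, every smooth matrix solution satisfies, for either sign,
\[
\|u_0-\id\|_{L^\infty(M)}\lesssim\|u_0-\id\|_{L^\infty(\p M)}+\|\Pi_\pm u\|_{C^1(SM)} .
\]
\end{enumerate}
In particular, if $A=0$, a smooth solution that is (anti)holomorphic with zero mode $\id$ on $\p SM$ has the same properties on $SM$.
\end{Lemma}

\begin{proof}
Let $R$ be as in (C). Then $U_\A=R\,(R\circ e_-)^{-1}$, so that
\begin{equation}\label{eq:odd}
R^{-1}\Rs_{C_\A}F=R^{-1}F-(R^{-1}F)\circ\alpha\qquad\text{on }\p_+SM .
\end{equation}
In (a), $R^{-1}F$ is therefore $\alpha$-invariant, and $u=R\,(R^{-1}F)^\sharp$ is smooth by (A).

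In (b) and (c) it suffices to treat $\Pi_-$, since complex conjugation gives the other sign. The function $h=R^{-1}u$ satisfies $Xh=0$. Put $f=\Pi_-h$. Then $Xf=-X(h-f)$ has only the modes $-1$ and $0$, so $\|VXf\|\le\|Xf\|$. By (B), $\|XVf\|\lesssim\|f\|_{H^1(\p SM)}$. Integration along geodesics and Santal\'o's formula give
\[
\|f\|\le\|Vf\|\lesssim\|XVf\|+\|Vf\|_{L^2(\p SM)}\lesssim\|f\|_{H^1(\p SM)} .
\]
Since $R$ and $R^{-1}$ are holomorphic, $\Pi_-u=\Pi_-(Rf)$ and $f=\Pi_-(R^{-1}\Pi_-u)$. This proves (b).

For (c), the mode $-1$ of the equation reads $\eta_-u_0=-\eta_+u_{-2}-\Phi u_{-1}$. In a global conformal coordinate on $M$, the quantity $|\eta_-u_0|$ is comparable to $|\bar\p u_0|$. Subtract the Cauchy transform of $\bar\p u_0$ from $u_0-\id$ and apply the maximum principle.
\end{proof}

One more identity will be needed. A solution of $(X+\Phi)u=0$ satisfies $\eta_+u_{-1}+\eta_-u_1+\Phi u_0=0$. Hence
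\[
(X_\perp u)_0=-i(\eta_+u_{-1}-\eta_-u_1)=-i\Phi u_0-2i\eta_+u_{-1}=i\Phi u_0+2i\eta_-u_1 .
\]
So for any two smooth solutions $u^+,u^-$, the function $w=(u^+-u^-)/2i$ satisfies
\begin{equation}\label{eq:perp}
-(X_\perp w)_0=\tfrac12\Phi\,(u_0^++u_0^-)+\eta_+u^+_{-1}+\eta_-u^-_1 .
\end{equation}

\subsection{Holomorphic solutions that are constant on one circle}

\begin{Proposition}\label{prop:exist}
Let $\A=A+\Phi$ be a pair. For each $x\in M$ there are smooth matrix solutions $u_x^\pm$ of $(X+\A)u=0$ with
\[
\Pi_\mp u_x^\pm=0,\qquad u_x^\pm|_{S_x}=\id .
\]
They can be chosen bounded in $C^\infty(SM)$ uniformly in $x$ and, if $A=0$, with zero mode $\id$ on all of $M$.
\end{Proposition}

\begin{proof}
It suffices to construct $u_x^+$. For $u_x^-$ we take the complex conjugate of the holomorphic solution belonging to $\bar\A$. Embed $M$ in the interior $M'$ of a slightly larger simple surface. Extend $A$ and $\Phi$ smoothly, with $A=0$ extended by zero. Steps 1 and 2 take place over $M'$, and every function in them is jointly smooth in $x\in M'$ and $(y,v)\in SM'$.

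\smallskip\noindent
\emph{Step 1: a defining function for the geodesics through $x$.}
Let $\gamma:[0,1]\to M'$ be the geodesic from $x$ to $y$. Put $W(y)=\dot\gamma(1)$, let $W^\perp$ be its rotation by $\pi/2$, and define
\[
\zeta(y,v)=\langle v,W\rangle+i\langle v,W^\perp\rangle,\qquad \rho=\operatorname{Im}\zeta .
\]
On $S_x$ we have $\zeta=0$. For $y\ne x$ we have $\zeta=re^{i\vartheta}$, where $r=d(x,y)$ and $\vartheta$ is the angle from $W$ to $v$. Thus $\Sigma=\{\rho=0\}$ consists of the tangent vectors of the geodesics through $x$. Moreover $d\rho\ne0$ on $\Sigma$. Indeed, for $y\neq x$ we have $V\rho=\pm r$ on $\Sigma$. At $y=x$ we have $\nabla W=\id$, so the horizontal derivative of $\rho$ perpendicular to $v$ equals $\pm1$.

We claim that for every integer $k$ the following holds.
\begin{equation}\label{eq:div}
\begin{gathered}
\text{If a smooth $f$ vanishes on $\Sigma$ and has only modes $\ge k-1$,}\\
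\text{then $f/\rho$ is smooth and has only modes $\ge k$.}
\end{gathered}
\end{equation}
Smoothness, also in the parameter $x$, follows from $d\rho\ne0$. For $y\ne x$, let $d_j$ be the Fourier coefficients of $f/\rho$ in $\vartheta$. Since $\rho=r\sin\vartheta$, the hypothesis says that $d_j=d_{j-2}$ for all $j<k$. As $d_j\to0$ when $j\to-\infty$, these coefficients vanish. The case $y=x$ follows by continuity, and \eqref{eq:div} is proved.

Since $\Sigma$ is invariant under the flow, $X\rho$ vanishes on it. Also $X\rho$ has only modes $\ge-2$. By \eqref{eq:div},
\begin{equation}\label{eq:a}
X\rho=a\rho,\qquad\text{with $a$ smooth and having only modes $\ge-1$.}
\end{equation}

\smallskip\noindent
\emph{Step 2: a holomorphic function that solves the equation on $\Sigma$.}
For $z\in\C$, let $T(y,z)$ be the value at $t=1$ of the solution of
\[
\dot P+\big(A(\dot\gamma(t))+z\,\Phi(\gamma(t))\big)P=0,\qquad P(0)=\id .
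\]
It is smooth in $(x,y,z)$ and entire in $z$. Put
\[
u'(y,v)=T\big(y,\zeta(y,v)\big).
\]
Then $u'$ is holomorphic, has zero mode $T(y,0)$, and equals $\id$ on $S_x$.

Let $c$ be a unit speed geodesic with $c(0)=x$, and let $\tau$ have either sign. For $(y,v)=(c(\tau),\dot c(\tau))$ we have $\gamma(t)=c(t\tau)$ and $\zeta=\tau$. Rescaling time shows that $u'(c(\tau),\dot c(\tau))$ is the value at $\tau$ of the solution of $\dot P+\A(c,\dot c)P=0$, $P(0)=\id$. Hence $(X+\A)u'=0$ on $\Sigma$.

Put $k=2$ if $A=0$, and $k=1$ otherwise. Then $(X+\A)u'$ has only modes $\ge k-2$. For $A=0$ this uses that the zero mode $T(y,0)=\id$ is constant. By \eqref{eq:div},
\begin{equation}\label{eq:f}
(X+\A)u'=\rho f,\qquad\text{with $f$ smooth and having only modes $\ge k-1$.}
\end{equation}

\smallskip\noindent
\emph{Step 3: removing the error.}
We now work on $SM$ and solve
\begin{equation}\label{eq:q}
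(X+\A+a)q=-f,\qquad q\in\Omega_{\ge k}.
\end{equation}
Since $M$ is a disc, there is a smooth $\omega:SM\to\C$ with $|\omega|=1$ and $V\omega=i\omega$. The function $\omega^{-1}X\omega$ has only the modes $\pm1$. Let $R$ be as in (C). By \eqref{eq:onto} there are a scalar $\chi\in\Omega_{\ge0}$ and then a matrix $q'\in\Omega_{\ge0}$ with
\begin{equation}\label{eq:two}
X\chi=-a-k\,\omega^{-1}X\omega,\qquad Xq'=-\omega^{-k}e^{-\chi}R^{-1}f,
\end{equation}
because both right-hand sides lie in $\Omega_{\ge-1}$. Then $q=\omega^ke^\chi Rq'$ solves \eqref{eq:q}.

Put $u_x^+=u'+\rho q$. By \eqref{eq:a}, \eqref{eq:f} and \eqref{eq:q},
\[
(X+\A)u_x^+=\rho\,\big(f+(X+\A+a)q\big)=0 .
\]
The term $\rho q$ vanishes on $S_x$ and lies in $\Omega_{\ge k-1}$. So $u_x^+$ is holomorphic, equals $\id$ on $S_x$, and has zero mode $\id$ if $A=0$.

It remains to make the choices uniform. As $x$ ranges over $M$, the functions $u',\rho,a,f$ range over compact subsets of $C^\infty(SM)$. Under a continuous linear surjection of Fr\'echet spaces, every compact set is the image of a compact set \cite[Lemma 45.1]{Tr}. Applying this to \eqref{eq:onto} for each equation of \eqref{eq:two} in turn, we can choose $\chi$ and $q'$ in compact sets independent of $x$.
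\end{proof}

\subsection{Inversion: proofs of Theorems \ref{thm:inv} and \ref{thm:conn}}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Take $u_x^\pm$ from Proposition \ref{prop:exist} with $A=0$, and put
\begin{equation}\label{eq:Fx}
F_x=\tfrac12(u_x^++u_x^-)|_{\p SM}.
\end{equation}
Both zero modes equal $\id$. Hence (L3) holds and $\Hb F_x=(u_x^+-u_x^-)/2i$ on $\p SM$. So $F_x$ and $\Hb F_x$ are boundary values of solutions, which is (L1). The second of these solutions vanishes on $S_x$, hence along every geodesic through $x$, which is (L2).

Now let $F$ be any solution of $L(C_\Phi,x)$. The functions
\[
F^\pm=F\pm i\Hb F=\id+2\Pi_\pm F
\]
satisfy $\Rs_{C_\Phi}F^\pm=0$. By Lemma \ref{lem:prop} they extend to smooth solutions $u^\pm$ with $\Pi_\mp u^\pm=0$ and $u_0^\pm=\id$. The solutions $u=(u^++u^-)/2$ and $w=(u^+-u^-)/2i$ have boundary values $F$ and $\Hb F$.

By (L2), $w=0$ on $S_x$. On this circle $u^+=u^-$ is therefore both holomorphic and antiholomorphic, and so it equals its zero mode $\id$. Thus
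\[
\id=u(x,v)=U_\Phi(x,v)F(e_-(x,v)),
\]
which is \eqref{eq:readU}. By (L1), $F$ is invertible at $e_+(x,v)$ as well.

The function $J=u^{-1}w$ is defined near the geodesics through $x$, and it satisfies $XJ=0$. On $S_x$ we have $J=0$, $VJ=0$ and $X_\perp J=X_\perp w$. Identity \eqref{eq:perp} now gives
\[
\Phi(x)=-\frac1{2\pi}\int_{S_x}X_\perp J\,dv .
\]
For interior $x$, equation \eqref{eq:jacobi} gives $(VJ)(e_+(x,v))=-b(x,v)\,X_\perp J(x,v)$. On the boundary $J=F^{-1}\Hb F$, and $\Hb F$ vanishes at $e_+(x,v)$. So $VJ=F^{-1}V\Hb F=F^{-1}|D|F$ at that point, and \eqref{eq:formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By Lemma \ref{lem:prop}(a) and (b), a solution of \eqref{eq:hom} extends to solutions $u^\pm$ with $\Pi_\mp u^\pm=0$. They agree on $S_x$, so both equal a constant vector $\xi$ there. Hence $F^+(e_-(x,\cdot))=U_\A(x,\cdot)^{-1}\xi$. Every $\xi$ occurs, as one sees by taking $F^\pm=u_x^\pm\xi|_{\p SM}$.

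It follows that $B_x$ is $U_\A(x,\cdot)^{-1}$ times an invertible matrix independent of $v$. Thus $K=\Gamma^{-1}U_\A$, and applying $X$ gives the stated identity.
\end{proof}

\subsection{The range: proof of Theorem \ref{thm:range}}\label{sec:range}

Since $(C_\Phi^*)^{-1}=C_{-\Phi^*}$, necessity follows from Theorem \ref{thm:inv}. For sufficiency, choose for each $x\in M$ a solution $F_x$ of $L(C,x)$ and a solution $G_x$ of $L((C^*)^{-1},x)$. Put $F_x^\pm=F_x\pm i\Hb F_x$ and $G_x^\pm=G_x\pm i\Hb G_x$. By (L1) and (L2),
\begin{equation}\label{eq:agree}
F_x^\pm=F_x\quad\text{and}\quad G_x^\pm=G_x\qquad\text{at both ends of each geodesic through }x .
\end{equation}

If $F$ is one of the $F_y^\pm$ and $G$ is one of the $G_x^\pm$, then $G^*F$ is $\alpha$-invariant by (L1). By (A), the function $\langle G,F\rangle:=(G^*F)^\sharp$ is smooth on $SM$. On the boundary, $(G_x^-)^*F_y^+$ is a product of holomorphic functions with zero mode $\id$, and $(G_x^+)^*F_y^-$ is a product of antiholomorphic ones. So Lemma \ref{lem:prop} with $\A=0$ shows that, for all $x,y\in M$,
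\begin{equation}\label{eq:star}
\Pi_\mp\langle G_x^\mp,F_y^\pm\rangle=0,\qquad \langle G_x^\mp,F_y^\pm\rangle_0=\id\qquad\text{on }SM .
\end{equation}

\smallskip\noindent
\emph{Step 1: the propagator.}
Define $U(x,v)=G_x(e_-(x,v))^*$. For $y=x$, the two functions in \eqref{eq:star} agree on $S_x$ by \eqref{eq:agree}, so they equal $\id$ there. Hence
\begin{equation}\label{eq:Uinv}
U(x,v)^{-1}=F_x(e_-(x,v)).
\end{equation}
If $x\in\p M$, every point of $S_x$ is itself an end of a geodesic through $x$. Then $\Hb F_x=0$ on $S_x$, and (L3) gives $F_x=\id$ on $S_x$. By \eqref{eq:Uinv} and (L1),
\begin{equation}\label{eq:Ubdry}
U|_{\p_-SM}=\id,\qquad U|_{\p_+SM}=C .
\end{equation}

\smallskip\noindent
\emph{Step 2: regularity.}
Fix $y\in M$ and define on $SM$
\[
u^\pm=U\,(F_y^\pm\circ e_-),\qquad p^\pm=(G_y^\mp\circ e_-)^*\,U^{-1}.
\]
By \eqref{eq:agree} and \eqref{eq:Uinv}, on the circle $S_x$ we have $u^\pm=\langle G_x^\mp,F_y^\pm\rangle$ and $p^\pm=\langle G_y^\mp,F_x^\pm\rangle$. So these four functions are smooth on each circle. By \eqref{eq:star}, $u^+$ and $p^+$ are holomorphic, $u^-$ and $p^-$ are antiholomorphic, and all have zero mode $\id$.

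We do not yet know how they depend on the base point. However, $U$ cancels in each product of a $p$ with a $u$, so these products have the form $\langle G,F\rangle$ and are smooth on $SM$. They equal $\id$ on $S_y$. Choose a neighbourhood $O$ of $y$ in $M$ over which $|p^\pm u^\pm-\id|<1/2$. By a Neumann series, $p^+u^+$ has a holomorphic inverse on each circle over $O$. Hence so do $u^+$ and $p^+$. Likewise $u^-$ and $p^-$ have antiholomorphic inverses there.

Let $B=p^-u^+$, which is smooth, and let $h=(u^+)^{-1}-\id$, which has only positive modes. Since $B(\id+h)=p^-$, on each circle over $O$ we have
\[
\Pi_+(Bh)=-\Pi_+B .
\]
Trivialise $SM=M\times S^1$ and fix $\ell\ge1$. On the matrix functions in $H^\ell(S^1)$ with only positive modes, the operator $h\mapsto\Pi_+(Bh)$ has the bounded inverse
\[
f\mapsto(u^+)^{-1}\,\Pi_+\big((p^-)^{-1}f\big).
\]
The operator depends smoothly on the base point in $O$, and hence so does its inverse. Thus $h\in C^\infty(O,H^\ell(S^1))$ for every $\ell$, and $u^+$ is smooth over $O$. The same argument with $p^+u^-$ and $\Pi_-$ shows that $u^-$ is smooth over $O$.

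\smallskip\noindent
\emph{Step 3: the field.}
Over $O$ we have $U=u^\pm(F_y^\pm\circ e_-)^{-1}$, and the second factor is constant along geodesics. So $U$ is smooth along geodesics, and
\[
\Phi:=-(XU)U^{-1}=-(Xu^+)(u^+)^{-1}=-(Xu^-)(u^-)^{-1}
\]
is smooth over $O$, up to the boundary. Since $u^+-\id$ has only positive modes, $Xu^+$ is holomorphic, and therefore $\Phi$ is holomorphic. The last expression shows in the same way that $\Phi$ is antiholomorphic. So $\Phi$ does not depend on $v$.

As $y$ was arbitrary, $\Phi\in C^\infty(M,\C^{n\times n})$. By \eqref{eq:Ubdry}, $U=U_\Phi$ and $C=C_\Phi$. If $C$ is unitary we may take $G_x=F_x$. Then $U$ is unitary by \eqref{eq:Uinv}, and $\Phi$ is skew-Hermitian. If $C$ is also real we may take $F_x$ real, and then $\Phi$ is real. \qed

\subsection{Inexact data: proof of Theorem \ref{thm:robust}}

Choose an integer $\ell>3$ such that $\mu=1-3/\ell$ satisfies $\mu^2\ge\theta$. Let $\ell'$ be as in \eqref{eq:sharp} and put $s=\ell'+2$, so that $H^s(\p SM)\subset C^{\ell'}(\p SM)$. On both $SM$ and $\p SM$, Sobolev embedding and interpolation give
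\begin{equation}\label{eq:interp}
\|f\|_{C^1}\lesssim\|f\|_{H^3}\lesssim\|f\|_{L^2}^{\mu}\|f\|_{H^\ell}^{1-\mu}.
\end{equation}
The operators $\Pi_\pm$ and $\Hb$ are bounded on all these Sobolev spaces. Write $C=C_\Phi$. The constants below are independent of $x$, $\delta$, $m$ and $\hat C$.

\smallskip\noindent
\emph{Step 1: the minimum is small.}
The exact solutions $F_x$ in \eqref{eq:Fx} are bounded in $C^\infty$ uniformly in $x$. Since $m\ge\delta^{-\varepsilon}$, the Fourier truncation $F'\in\mathcal T_m$ of $F_x$ satisfies $\|F'-F_x\|_{H^s}\lesssim\delta$. For every bounded $F$,
\begin{equation}\label{eq:swap}
\|\Rs_{\hat C}F-\Rs_CF\|_{L^2}\le\delta\|F\|_{L^\infty}.
\end{equation}
Hence $Q_x(\hat F_x)\le Q_x(F')\lesssim\delta^2$. Write $F=\hat F_x$ and $F^\pm=F\pm i\Hb F=\id+2\Pi_\pm F$. Using \eqref{eq:swap} once more, we obtain
\begin{equation}\label{eq:apriori}
\|F\|_{H^s}\lesssim1,\qquad \|\Rs_CF^\pm\|_{L^2}\lesssim\delta,\qquad \|\Hb F\circ e_+\|_{L^2(S_x)}\lesssim\delta .
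\end{equation}

\smallskip\noindent
\emph{Step 2: nearby solutions of the transport equation.}
Let $R$ be the integrating factor of $\Phi$ from (C). Put $f^\pm=R^{-1}F^\pm$ and
\[
u^\pm=\tfrac12R\,(f^\pm+f^\pm\circ\alpha)^\sharp .
\]
These functions solve $(X+\Phi)u^\pm=0$, and $\|u^\pm\|_{C^\ell}\lesssim1$ by \eqref{eq:sharp}. The function $f^\pm-f^\pm\circ\alpha$ is odd under $\alpha$. By \eqref{eq:odd} and \eqref{eq:apriori}, it is therefore $O(\delta)$ in $L^2(\p SM)$. Then \eqref{eq:interp} gives
\begin{equation}\label{eq:bdry}
\|u^\pm-F^\pm\|_{C^1(\p SM)}\lesssim\delta^\mu .
\end{equation}
Since $\Pi_\mp F^\pm=0$, Lemma \ref{lem:prop}(b) yields $\|\Pi_\mp u^\pm\|_{L^2(SM)}\lesssim\delta^\mu$. Applying \eqref{eq:interp} and then Lemma \ref{lem:prop}(c), we get
\begin{equation}\label{eq:almost}
\|\Pi_\mp u^\pm\|_{C^1(SM)}+\|u_0^\pm-\id\|_{L^\infty(M)}\lesssim\delta^{\mu^2}.
\end{equation}

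\smallskip\noindent
\emph{Step 3: the circle $S_x$.}
Put $u=(u^++u^-)/2$ and $w=(u^+-u^-)/2i$. By \eqref{eq:bdry}, their boundary values are uniformly within $O(\delta^\mu)$ of $F$ and $\Hb F$. As $\Phi$ is skew-Hermitian, $|w|$ is constant along geodesics. So \eqref{eq:apriori} gives $\|w\|_{L^2(S_x)}\lesssim\delta^\mu$. We have $\Pi_\pm u=\Pi_\pm u^\mp\pm i\Pi_\pm w$, and together with \eqref{eq:almost} this yields
\begin{equation}\label{eq:circle}
\|w\|_{L^2(S_x)}+\|u-\id\|_{L^2(S_x)}\lesssim\delta^{\mu^2}.
\end{equation}

\smallskip\noindent
\emph{Step 4: the backprojection.}
The function $u^*w$ is constant along geodesics, so its boundary value is $\alpha$-invariant. That value is uniformly within $O(\delta^\mu)$ of $F^*\Hb F$, and hence of $J_x$. Therefore $J_x^\sharp-u^*w=O(\delta^\mu)$ uniformly on $SM$. This difference is bounded in $C^\ell$ by \eqref{eq:sharp}, so it is $O(\delta^{\mu^2})$ in $C^1$ by \eqref{eq:interp}. Now
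\[
X_\perp(u^*w)-X_\perp w=(X_\perp u)^*w+(u-\id)^*X_\perp w .
\]
Using \eqref{eq:circle}, and then \eqref{eq:perp} with \eqref{eq:almost}, we conclude that
\[
\hat\Phi(x)=-(X_\perp J_x^\sharp)_0(x)=-(X_\perp w)_0(x)+O(\delta^{\mu^2})=\Phi(x)+O(\delta^{\mu^2}).
\]
Since $\mu^2\ge\theta$, the theorem follows. \qed

\subsection{Convergence of the estimator: proof of Theorem \ref{thm:stat}}

Each $\hat c_j$ is an unbiased estimator of $\int C_\Phi\psi_j\,d\lambda$. Since $C_\Phi$ is orthogonal, $E(|Y_i|^2\mid Z_i)=n+n^2\sigma^2$. Hence $E|\hat c_j-E\hat c_j|^2\le(n+n^2\sigma^2)/N$, and there are $(2m+1)(m+1)$ coefficients.

The function $C_\Phi=R\,(R\circ\alpha)^{-1}$ is smooth on the closed cylinder $\p_+SM$. Its $L^2$-distance from the span of the $\psi_j$ is therefore $O(m^{-k})$ for every $k$. Consequently $E\|\hat C-C_\Phi\|^2_{L^2}\lesssim N^{-1+2\varepsilon}$, and Markov's inequality gives
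\[
P^N_\Phi\big(\|\hat C-C_\Phi\|_{L^2}>\delta\big)\lesssim N^{-2\varepsilon}\to0 .
\]
Outside this event Theorem \ref{thm:robust} applies, because $m\ge N^\varepsilon\ge\delta^{-\varepsilon}$. It bounds the uniform error by $cN^{-\theta(1/2-2\varepsilon)}$, which is less than $N^{-\eta}$ for large $N$. \qed

\end{document}
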